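\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\msc}{\mu_{\mathrm{sc}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\title[Sharp Thresholds for the Tridiagonal Model]{Sharp Thresholds for the Limit of the Tridiagonal Model for Dyson Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edelman, Jeong and Nissim showed that a fixed number of leading entries of the tridiagonalized $n\times n$ GOE process converge to independent Ornstein--Uhlenbeck processes. They asked whether the same holds for $\beta=2,4$, and how far down the matrix it persists.

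We determine the threshold for $\beta=1,2,4$. Convergence of finite dimensional distributions holds up to position $o(n)$ and no further. Weak convergence in $C[0,\infty)$ holds exactly up to $o(\sqrt n)$ when $\beta=1,2$, and exactly up to $o(n)$ when $\beta=4$. The earlier breakdown for $\beta=1,2$ is caused by brief spikes, which occur when an edge eigenvector becomes almost orthogonal to the first coordinate vector.
\end{abstract}

\maketitle

\section{Introduction}

Dyson Brownian motion \cite{Dy} describes the eigenvalues of a Hermitian matrix whose entries are independent Ornstein--Uhlenbeck processes. The entries are real, complex or quaternionic for $\beta=1,2,4$ respectively, and the matrix process is called the G$\beta$E process. At a fixed time, Householder tridiagonalization turns it into the Jacobi matrix of Dumitriu and Edelman \cite{DE}, which has independent Gaussian diagonal entries $a_j$ and $\chi$-distributed off-diagonal entries $b_j$. Tridiagonalizing at every time gives a Jacobi matrix process whose spectrum is Dyson Brownian motion.

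List the entries in the order $a_1,b_1^2,a_2,b_2^2,\dots$, and let $\xi_m(t)$ be the $m$th one, normalized to have mean zero and variance one. For $\beta=1$, Edelman, Jeong and Nissim \cite[Theorem 3.1]{EJN} proved that for fixed indices $m$ the processes $\xi_m(t/m)$ converge in $C[0,\infty)$ to independent Ornstein--Uhlenbeck processes with covariance $e^{-|t-s|}$. Their Problem 1 asks for the cases $\beta=2,4$. Their Problem 3 asks how fast the indices may grow with $n$. They expected their proof to reach a power of $\log n$, and hoped for a threshold beyond $n^{1/3}$.

Our main result, Theorem~\ref{main}, solves both problems. The threshold depends on $\beta$ and on the mode of convergence, and each entry of the following table is sharp.
\[
\begin{array}{l|cc}
 & \beta=1,2 & \beta=4\\ \hline
\text{finite dimensional distributions} & o(n) & o(n)\\
\text{weak convergence in } C[0,\infty) & o(\sqrt n) & o(n)
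\end{array}
\]

Here is an informal explanation of the scale $\sqrt n$. About $N=m^{3/2}n^{-1/2}$ eigenvalues lie within distance $m/n$ of the spectral edge, and the first coordinates of their eigenvectors change on the time scale $1/m$. If one such coordinate drops to size $e^{-cN}$, a Toda soliton travels down the matrix to position $m$ and moves $\xi_m$ by about $m/\sqrt n$. A Brownian motion in $\mathbb R^\beta$ comes this close to the origin with probability of order $1$ for $\beta=1$, of order $1/N$ for $\beta=2$, and with exponentially small probability for $\beta=4$. With $N$ attempts, spikes appear precisely when $\beta\le2$.

\subsection{Organization of the Paper}
Section~\ref{sec:background} fixes notation and collects the tools. Section~\ref{sec:main} states the main result and deduces it from four theorems. Section~\ref{sec:past} discusses earlier work and what remains open. The four theorems are proved in Sections~\ref{sec:approx}--\ref{sec:linear}, and two transfer matrix estimates are proved in the Appendix.

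\section{Notation and Background}\label{sec:background}

Throughout, $\beta\in\{1,2,4\}$, and $c,C$ are positive constants that may change from line to line. We write $\|\cdot\|_q$ for the $L^q(\pr)$ norm. Bounds on such norms hold for each fixed $q$ once $n$ is large. An event has \emph{overwhelming probability} if its complement has probability $O(n^{-D})$ for every $D$. Divided differences are written $g[x,y]$ and $g[x,y,z]$.

\subsection{The G$\beta$E Process}
Give the $n\times n$ Hermitian matrices over $\mathbb R$, $\mathbb C$ or $\mathbb H$ the inner product $\re\Tr AB$, and put
\[
\sigma^2=\frac{2}{\beta n},\qquad \gamma=\frac{2-\beta}{\beta n}.
\]
Let $H(t)$ be the stationary solution of $dH=-H\,dt+\sqrt2\,\sigma\,dB$, where $B$ is a standard Brownian motion in this space. Its generator and carr\'e du champ are
\[
L=\sigma^2\nabla\!\cdot\!\nabla-H\cdot\nabla,\qquad \Gamma(u,v)=\sigma^2\,\nabla u\cdot\nabla v,\qquad \Gamma(u)=\Gamma(u,u),
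\]
so that $\E[uLv]=-\E\Gamma(u,v)$. Let $W^{1,2}$ be the Sobolev space of the stationary Gaussian law.

We use the following standard fact \cite[Sections 2.1 and 4.2]{FOT}. If $U$ is open, $\tau_U$ is its hitting time and $m>0$, then
\begin{equation}\label{cap}
\E e^{-m\tau_U}=\min\big\{\E u^2+m^{-1}\E\Gamma(u):\ u\in W^{1,2},\ u\ge1\text{ a.e.\ on }U\big\},
\end{equation}
and the minimizer is $u(H)=\E[e^{-m\tau_U}\mid H(0)=H]$.

\subsection{Tridiagonalization}
Let $J$ be the Householder tridiagonalization of $H$, with diagonal $a_l$ and off-diagonal $b_l>0$. It is conjugate to $H$ by a unitary matrix fixing $e_1$. Let $\lambda_1>\dots>\lambda_n$ be its eigenvalues, and let $w_j$ be the squared first coordinate of the $j$th unit eigenvector. Put $\bar b_l=\sqrt{1-l/n}$. By \cite{DE}:
\begin{itemize}
\item the entries are independent, $a_l\sim N(0,\sigma^2)$, and $b_l^2/\sigma^2\sim\mathrm{Gamma}(\beta(n-l)/2)$;
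\item $w$ is $\mathrm{Dirichlet}(\beta/2,\dots,\beta/2)$ and independent of $\lambda$.
\end{itemize}
Hence the block $J_{>l}$, obtained by deleting the first $l$ rows and columns, is $\bar b_l$ times a copy of the model of size $n-l$. The normalized entries are
\[
\xi_{2k-1}=\frac{a_k}{\sigma},\qquad \xi_{2k}=\frac{b_k^2-\bar b_k^2}{\sigma\bar b_k}.
\]
The process in \cite{EJN} is $\sqrt{\beta n}\,H$, and the centered entries in Problem 3 there are $\sqrt2\,\xi_m$. We always take $m\le n$ and write
\[
k=\lceil m/2\rceil,\qquad \eps=m/n.
\]

The function $\xi_m(H)$ is smooth off the closed set where the Krylov space of $e_1$ has dimension less than $k$. The matrices for which this dimension equals $l$ form a submanifold of codimension $\beta(n-l)\ge2$. So the singular set is never hit and is removable for $W^{1,2}$. In particular $\xi_m(t)=\xi_m(H(t))$ is continuous.

\subsection{Spectral Measures}
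The entries of $J$ are the recurrence coefficients of the orthonormal polynomials $p_l$ of $\mu=\sum_jw_j\delta_{\lambda_j}$. We set $b_0=1$ and $p_{-1}=0$. The coefficients do not change when $\mu$ is multiplied by a constant. Heine's formula states that
\begin{equation}\label{heine}
b_l^2=\frac{D_{l+1}D_{l-1}}{D_l^2},\qquad D_l=\sum_{|A|=l}\ \prod_{j\in A}w_j\prod_{i<j\in A}(\lambda_i-\lambda_j)^2,
\end{equation}
and that $a_1+\dots+a_l$ is the average of $\sum_{j\in A}\lambda_j$, weighted by the terms of $D_l$. The next lemma is the classical point mass, or double commutation, formula \cite{Uv,GT}.

\begin{lm}\label{atom}
Let $\mu$ and $\mu'=\mu\pm c\delta_x$ be any finitely supported positive measures with more than $l$ atoms. Put $u_i=\sqrt c\,p_{i-1}(x)$ and $Z_l=1\pm\sum_{i\le l}u_i^2$. Then
\[
a_l'-a_l=\pm\Big(\frac{b_lu_lu_{l+1}}{Z_l}-\frac{b_{l-1}u_{l-1}u_l}{Z_{l-1}}\Big),\qquad
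\frac{b_l'^2}{b_l^2}-1=\pm\frac{u_{l+1}^2-u_l^2}{Z_l}-\frac{u_l^2u_{l+1}^2}{Z_l^2}.
\]
\end{lm}
\begin{proof}
The Gram matrix of $p_0,\dots,p_{l-1}$ in $L^2(\mu')$ is $I\pm uu^T$. Thus $D_l'=D_lZ_l$, which gives the second formula. The polynomial $p_l\mp Z_l^{-1}u_{l+1}\sum_{i\le l}u_ip_{i-1}$ is $\mu'$-orthogonal to all lower degrees. Its two leading coefficients give $\sum_{i\le l}(a_i'-a_i)=\pm b_lu_lu_{l+1}/Z_l$.
\end{proof}

Letting $c\to0$ shows that $\sigma\,\partial\xi_m/\partial w_j=f(\lambda_j)$, where
\begin{equation}\label{f}
f=\begin{cases}p_{k-1}(b_kp_k-b_{k-1}p_{k-2}),& m=2k-1,\\ (b_k^2/\bar b_k)(p_k^2-p_{k-1}^2),& m=2k.\end{cases}
\end{equation}

Let $\nu=n^{-1}\sum_j\delta_{\lambda_j}$, and for a function $g$ define
\[
F_g=\sigma^{-1}\int g\,d(\mu-\nu).
\]

\begin{lm}\label{dirichlet}
Let $g$ be a function that may depend on $\lambda$. For $q\ge2$,
\begin{equation}\label{Fmom}
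\E[|F_g|^q\mid\lambda]\le C_q\Big(\int|g|^2d\nu\Big)^{q/2}.
\end{equation}
Let $\Phi(\lambda,w)$ be smooth and homogeneous of degree zero in $w$, with $\Phi$ and $w_j\partial_{w_j}\Phi$ bounded for each $\lambda$. Then
\begin{equation}\label{ibp}
\E[\Phi F_g\mid\lambda]=\sigma\,\E\Big[\sum_jg(\lambda_j)\,w_j\partial_{w_j}\Phi\,\Big|\,\lambda\Big].
\end{equation}
\end{lm}
\begin{proof}
We may assume $\int g\,d\nu=0$. Write $w_j=y_j/\sum_iy_i$ with independent $\mathrm{Gamma}(\beta/2)$ variables $y_j$. The sum $\sum_iy_i$ is independent of $w$ and has mean $\sigma^{-2}$, so
\[
F_g=\sigma\,\E\Big[\sum_j(y_j-\beta/2)g(\lambda_j)\,\Big|\,\lambda,w\Big].
\]
Now \eqref{Fmom} follows from the Marcinkiewicz--Zygmund inequality, and \eqref{ibp} from the identity $\E[(y_j-\beta/2)\Phi]=\E[y_j\partial_{y_j}\Phi]$.
\end{proof}

For smooth deterministic $g,h$ we have
\begin{gather}
LF_g=F_{\cL g},\qquad \cL g(y)=-yg'(y)+2\int g[y,y,x]\,d\nu(x)+\gamma g''(y),\label{gen}\\
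\Gamma(F_g,F_h)=\iint g[x,y]\,h[x,y]\,d\mu(x)d\mu(y)-\frac1n\int g'h'\,d(2\mu-\nu).\label{gam}
\end{gather}
Indeed, if $W$ is distributed as $H$, then $\E W_{il}W_{lj}=\delta_{ij}(n^{-1}+\gamma\delta_{il})$. Second order perturbation theory therefore gives $L[g(H)]=(\cL g)(H)$. In an eigenbasis in which $e_1$ has coordinates $\sqrt{w_j}$, the matrix $\sigma\nabla F_g$ has entries $g[\lambda_i,\lambda_j](\sqrt{w_iw_j}-\delta_{ij}/n)$.

\subsection{Local Law and Rigidity}
Let $\msc$ be the semicircle law on $[-2,2]$, and put $K_z(y)=(z-y)^{-1}$. Write $S(z)$, $s(z)$ and $\zeta(z)$ for the integrals of $K_z$ against $\mu$, $\nu$ and $\msc$. Write $S_l$ for the analogue of $S$ for $J_{>l}$, and put $\omega=z-2\zeta=\sqrt{z^2-4}$.

By \cite[Theorem 1.1 and Remark 1.3]{BMP}, there is $\eta_1\in(0,1)$ such that for $z=x+i\eta$ with $0<\eta\le\eta_1$ and $|x|\le2+\eta$,
\begin{equation}\label{LL}
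\|s(z)-\zeta(z)\|_q\le\frac{C_q}{n\eta}.
\end{equation}
Since $\int|K_z|^2d\nu=|\im s|/\eta$, the bound \eqref{Fmom} gives, in the same region,
\begin{equation}\label{LLS}
\|S(z)-\zeta(z)\|_q\le C_q\bigg(\sqrt{\frac{|\im\zeta(z)|}{n\eta}}+\frac1{n\eta}\bigg).
\end{equation}
We also use \emph{rigidity} \cite[Theorem 2.4]{BEY}. For each $c>0$, with overwhelming probability, every $\lambda_j$ is within $n^{-2/3+c}$ of the corresponding quantile of $\msc$.

\subsection{Transfer Matrices}
If $b_lu_{l+1}+a_lu_l+b_{l-1}u_{l-1}=zu_l$, then $X_l=(u_{l+1},b_lu_l)^T$ satisfies
\[
X_l=A_l(z)X_{l-1},\qquad A_l(z)=\frac1{b_l}\begin{pmatrix}z-a_l&-1\\ b_l^2&0\end{pmatrix}.
\]
The $A_l$ are independent and have determinant one. So a product of them has the same operator norm as its inverse, for any Euclidean norm on $\mathbb R^2$. The next lemma is proved in the Appendix.

\begin{lm}\label{window}
Fix $R\ge1$ and let $n^{-3/5}\le\rho\le1$. For $x\in[0,2+\rho]$ put
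\[
\vt=(|4-x^2|+\rho)^{1/2},\qquad \ell=\lceil\vt/\rho\rceil,\qquad |(v_1,v_2)|_\vt^2=\vt^2v_1^2+(v_1-v_2)^2 .
\]
With overwhelming probability the following holds for all such $x$. Every product of at most $\ell$ consecutive matrices $A_l(x)$, with $l\le\min(Rn\rho,2n/3)$, has $|\cdot|_\vt$-operator norm at most $C_R$. This remains true if each factor is altered by a matrix of ordinary norm at most $R\rho$.
\end{lm}

The substitution $(a_l,x,u_l)\mapsto(-a_l,-x,(-1)^lu_l)$ preserves the law of $J$. It reduces all our arguments at negative $x$ to the case $x\ge0$.

\subsection{Approximate Tridiagonal Entries}
Write $z=2\cos\theta=2\bar b_l\cos\theta_l$, with $\re\theta,\re\theta_l\in(0,\pi)$, and define
\[
\Psi=(m+1)\theta+\Delta,\qquad \Delta=2\sum_{l=1}^{k-1}(\theta_l-\theta).
\]
Small constants $c_0,\eps_0>0$ will be chosen in Section~\ref{sec:approx}.

\begin{defn}\label{def:approx}
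Let $\eps\le\eps_0$ and $\delta=\eps^{c_0}$. Take a smooth cutoff $0\le\chi\le1$ that is supported in $[2\delta,\pi-2\delta]$, equals $1$ on $[3\delta,\pi-3\delta]$, and satisfies $|\chi^{(j)}|\le C_j\delta^{-j}$. Define
\[
g_m(2\cos\theta)=\chi(\theta)\,\frac{\sin\Psi}{\sin\theta},\qquad \tilde\xi_m=F_{g_m},
\]
with $g_m=0$ outside $[-2,2]$.
\end{defn}

Without $\chi$ and $\Delta$, the function $g_m$ would be the Chebyshev polynomial $P_m(2\cos\theta)=\sin((m+1)\theta)/\sin\theta$.

\section{Main Result}\label{sec:main}

\subsection{Statement of Main Result}
Let $\mathbf{OU}_r$ denote a vector of $r$ independent centered Gaussian processes with covariance $e^{-|t-s|}$.

\begin{thm}[Thresholds for Convergence of Tridiagonal Entries]\label{main}
Let $1\le K(n)\le n$. Consider the statement that
\begin{equation}\label{conv}
\big(\xi_{m_1}(t/m_1),\dots,\xi_{m_r}(t/m_r)\big)_{t\ge0}\longrightarrow\mathbf{OU}_r
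\end{equation}
for every fixed $r$ and all sequences $1\le m_1(n)<\dots<m_r(n)\le K(n)$.
\begin{enumerate}
\item For $\beta=1,2,4$, it holds for finite dimensional distributions if and only if $K(n)=o(n)$.
\item For $\beta=1,2$, it holds weakly in $C[0,\infty)$ if and only if $K(n)=o(\sqrt n)$.
\item For $\beta=4$, it holds weakly in $C[0,\infty)$ if and only if $K(n)=o(n)$.
\end{enumerate}
\end{thm}

The indices may be bounded, adjacent, or of different orders of magnitude.

\subsection{Outline for Proof of Theorem~\ref{main}}
There are two positive steps and two negative steps. The first step replaces the entries by the linear statistics $\tilde\xi_m$, which are approximate eigenfunctions of $L$.

\begin{thm}[Approximate Entries]\label{thm:approx}
For $\eps\le\eps_0$ we have $\|\xi_m-\tilde\xi_m\|_q\le C_q\eps^{c_0/2}$. If $m_1<\dots<m_r=o(n)$, then $(\tilde\xi_{m_i}(t/m_i))_{i\le r}$ converges weakly in $C[0,\infty)$ to $\mathbf{OU}_r$.
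\end{thm}

The second step makes the approximation uniform in time. For $\beta=1,2$ we show that only boundedly many atoms of $\mu$ are ill conditioned at any time, and we bound the effect of each. For $\beta=4$ we bound $\Gamma(\xi_m)$, using negative moments of the weights.

\begin{thm}[Uniform Approximation]\label{thm:unif}
Suppose that $\beta\in\{1,2\}$ and $m=o(\sqrt n)$, or that $\beta=4$ and $m=o(n)$. Then for each $T$,
\[
\sup_{t\le T/m}|\xi_m(t)-\tilde\xi_m(t)|\to0\quad\text{in probability.}
\]
\end{thm}

The third step produces spikes, through a lower bound on the right side of \eqref{cap}.

\begin{thm}[Spikes]\label{thm:spike}
Let $\beta\in\{1,2\}$. There are $c,T>0$ such that for all large $n$, all $m\in[n^{0.45},n]$, and every continuous $g$ with $\sup|g|\le n$,
\[
\pr\Big(\sup_{t\le T/m}|\xi_m(t)-F_g(H(t))|>\frac{cm}{\sqrt n}\Big)\ge c.
\]
\end{thm}

The last step shows that when $m$ is a small multiple of $n$, the covariance is not that of an Ornstein--Uhlenbeck process of any rate.

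\begin{thm}[Indices of Order $n$]\label{thm:linear}
There is $\eps_1>0$ with the following property. Suppose that $m/n$ converges to a point of $(0,\eps_1)$ along a sequence of values of $n$. Then there is no $\kappa\ge0$ for which $\E[\xi_m(0)\xi_m(t/m)]\to e^{-\kappa t}$ for all $t\ge0$ along this sequence.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main} given Theorems~\ref{thm:approx}--\ref{thm:linear}]
Theorem~\ref{thm:approx} and stationarity give sufficiency in (1). Adding Theorem~\ref{thm:unif} gives sufficiency in (2) and (3).

If $K(n)\ne o(n)$, then along a subsequence we may take $m=\lfloor cn\rfloor\le K(n)$ with $0<c<\eps_1$. The $\xi_m$ are bounded in $L^4$, so \eqref{conv} would force the covariance to converge to $e^{-t}$. This contradicts Theorem~\ref{thm:linear}, and proves necessity in (1) and (3).

For necessity in (2), we show that $\xi_m(t/m)$ is not tight whenever $c\sqrt n\le m\le n$ along a subsequence. If $m/\sqrt n$ is unbounded, apply Theorem~\ref{thm:spike} with $g=0$. Otherwise, tightness and Theorem~\ref{thm:approx} would make $(\xi_m-\tilde\xi_m)(t/m)$ tight, with finite dimensional distributions tending to zero. It would then tend to zero uniformly on $[0,T]$ in probability. This contradicts Theorem~\ref{thm:spike} with $g=g_m$.
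\end{proof}

\section{Past Work, Future Directions, and Open Problems}\label{sec:past}

\subsection{Past Work}
The closest work is \cite{EJN}, and we know of no later result on \eqref{conv} with growing indices. The idea of approximating an entry by a quadratic form in a Chebyshev polynomial of the matrix comes from that paper. Definition~\ref{def:approx} adds a phase correction and a cutoff, and we use martingales in place of the moment method.

Holcomb and Paquette \cite{HP} studied general tridiagonal models for Dyson Brownian motion and computed the derivative of the Lanczos map. Their limit theorem concerns a different process, in which the weights $w_j$ are frozen. Perturbation theory for a growing number of Jacobi coefficients of a single matrix was developed by Ding and Trogdon \cite{DT} and by Chen and Trogdon \cite{CT}.

Several of our tools are known. The relation between point masses and Toda solitons is explained in \cite{GT}. Transfer matrix analysis of the tridiagonal model goes back to Valk\'o and Vir\'ag \cite{VV}. The rotations in Section~\ref{sec:spike} are those that generate the eigenvector flow studied by Bourgade and Yau \cite{BY}. Reaching $o(n)$ relies on the absence of logarithmic losses in the local law of Bourgade, Mody and Pain \cite{BMP}.

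\subsection{Future Directions and Open Problems}
Theorem~\ref{main} concerns finitely many entries at a time. It says nothing about sums of $n^{1/3}$ entries, so it does not conflict with the evidence in \cite{EJN} against a stochastic Airy operator driven by Ornstein--Uhlenbeck noise. We leave two questions open.

\medskip\noindent\textbf{Problem A:} Identify the limit of $\xi_m(t/m)$ when $m/n$ tends to a positive constant. Theorem~\ref{thm:linear} only excludes an Ornstein--Uhlenbeck limit, and only when the constant is small.

\medskip\noindent\textbf{Problem B:} For $\beta=2$ and $m\asymp\sqrt n$, do the times and heights of the spikes converge to a Poisson process?

\section{Proof of Theorem~\ref{thm:approx}}\label{sec:approx}

Fix $\delta_0\le1/10$ with $\delta_0^2\le\eta_1/2$. We write $O_*(x)$ for a quantity whose $L^q$ norm is at most $C_q\delta^{-C}x$ for every $q$, where the exponent $C$ depends on neither $q$ nor $c_0$. Only finitely many such exponents occur. We choose $c_0$ so small that every $O_*(\eps^{1/2})$ below is $O(\delta^3)$ when $\delta\ge\eps^{c_0}$. We then choose $\eps_0$ small, with $\eps_0^{c_0}\le\delta_0$.

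\subsection{Resolvent Estimates}
Let $I=[-2\cos\delta,2\cos\delta]$ and $\Sigma=\{x+i\eta:x\in I,\ 0<\eta\le\delta^2/m\}$. By \eqref{LL} and \eqref{LLS}, on $\Sigma$ we have
\begin{equation}\label{LLbulk}
\|s-\zeta\|_q\le C_q\,\eps\,(m\eta)^{-1},\qquad \|S-\zeta\|_q\le C_q\,\eps^{1/2}(m\eta)^{-1}.
\end{equation}
For $l\le k$, the function $\theta_l-\theta$ is analytic and $O(\eps/\delta)$ in a $c\delta^2$-neighborhood of $I$. Hence $\Delta$ and its first ten derivatives are $O_*(m\eps)$.

Put $\partial_m=\sigma\partial_{a_k}$ for odd $m$, and $\partial_m=(\sigma b_k/2\bar b_k)\partial_{b_k}$ for even $m$. Gaussian or Gamma integration by parts gives
\begin{equation}\label{ibp2}
\E[\xi_m\Phi(J)]=\E[\partial_m\Phi(J)].
\end{equation}
With $f$ as in \eqref{f}, let $\hat f(z)=\int fK_z\,d\mu$. The next lemma is proved in the Appendix.

\begin{lm}\label{bulk}
Let $\eps\le\eps_0$ and $\eps^{c_0}\le\delta\le\delta_0$. Uniformly on $\Sigma$, both $\hat f(z)$ and $\sigma^{-1}\partial_mS(z)$ equal
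\[
e^{-i\Psi}+O_*\big(\eps^{1/2}(m\eta)^{-2}\big).
\]
\end{lm}

In the rest of this section $\delta=\eps^{c_0}$, $g=g_m$ and $F=\tilde\xi_m$. We have $g^{(j)}=O_*(m^j)$ for $j\le9$. Apply the Helffer--Sj\"ostrand formula with an almost analytic extension of order $8$, cut off at height $\delta^2/m$. This gives a deterministic $\phi$ with
\begin{equation}\label{HS}
g(y)=\re\int_\Sigma\phi(z)K_z(y)\,d^2z,\qquad \phi(z)=O_*\big(m(m\eta)^8\big).
\end{equation}
By Stokes' formula, $\re\int_\Sigma\phi A\,d^2z=-\pi^{-1}\int g\im A\,dx$ whenever $A$ is analytic near $\overline\Sigma$. Taking $A=e^{-i\Psi}$ and using Lemma~\ref{bulk}, we find that
\begin{equation}\label{cross}
\int fg\,d\mu\quad\text{and}\quad\sigma^{-1}\partial_m\!\int g\,d\mu\quad\text{both equal}\quad\frac2\pi\int_0^\pi\chi\sin^2\Psi\,d\theta+O_*(\eps^{1/2}).
\end{equation}
Suppose that $h$ is supported in $I$ and that $h^{(j)}=O_*(m^j)$ for $j\le2$. The formula of order one, with \eqref{LLbulk}, gives
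\begin{equation}\label{test}
\int h\,d(\mu-\msc)=O_*(\eps^{1/2}),\qquad \int h\,d(\nu-\msc)=O_*(\eps).
\end{equation}

\subsection{Chebyshev Expansion}
Expand $g=\sum_{j\ge0}\hat g_jP_j$ in the orthonormal basis $(P_j)$ of $L^2(\msc)$.

\begin{lm}\label{cheb}
We have $|g|\le Cm$ and $\sum_j(j-m)^2\hat g_j^2\le Cm^2\delta$. For $i=1,2$ we have $\frac2\pi\int_0^\pi\chi^i\sin^2\Psi\,d\theta=1+O(\delta)$.
\end{lm}
\begin{proof}
On the support of $\chi$ we have $|\Delta|\le Cm\delta$, so $|\sin\Psi|\le Cm\sin\theta$ there. This gives the first claim.

Put $\tilde\Psi=(m+1)\theta+\chi\Delta$ and extend it as an odd function on $[-\pi,\pi]$. Then $\partial_\theta\tilde\Psi=m+1+O_*(m\eps)$. The function $e^{i\tilde\Psi}$ is smooth and periodic, with real Fourier coefficients $z_j$. Parseval's identity gives $\sum_{j\in\mathbb Z}(j-m-1)^2z_j^2=O_*(m^2\eps^2)$. The coefficient of $\sin((j+1)\theta)$ in $\sin\tilde\Psi$ is $z_{j+1}-z_{-j-1}$, so these coefficients obey the claimed bound.

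The $\hat g_j$ are the corresponding coefficients of $\chi\sin\Psi$. The difference $\chi\sin\Psi-\sin\tilde\Psi$ vanishes at $0$ and $\pi$ and is supported on a set of length $6\delta$. It is bounded by $2$ and its derivative is $O(m)$. By Parseval's identity it contributes $O(m^2\delta)$.

Finally, $\int_0^\pi\partial_\theta\tilde\Psi\cos2\tilde\Psi\,d\theta=0$ implies $\int_0^\pi\cos2\tilde\Psi\,d\theta=O_*(\eps)$. This gives the last claim.
\end{proof}

\subsection{Approximation at a Fixed Time}
We use a moment argument of Stein type. Let $h=\xi_m-F$ and let $q\ge1$ be an integer. In $\E h^{2q}=\E[h^{2q-1}\xi_m]-\E[h^{2q-1}F]$, apply \eqref{ibp2} to the first term and \eqref{ibp} to the second. The result is
\[
\E h^{2q}=(2q-1)\E[h^{2q-2}\tau],\qquad
\tau=\partial_m\xi_m-\partial_mF-\int fg\,d\mu+\int g^2d\mu-\Big(\int g\,d\mu\Big)^2.
\]
We have $\partial_m\xi_m=1+O(n^{-1/2})$ in $L^q$. The measure $\nu$ contributes to $\partial_mF$ an entry of $n^{-1}g'(J)$, times $b_k/\bar b_k$ if $m$ is even, and this is $O_*(\eps)$. By \eqref{cross}, \eqref{test} and Lemma~\ref{cheb}, each of the first four quantities in $\tau$ is therefore $1+O(\delta)$ in $L^q$. The last is $\hat g_0^2+O(\delta)=O(\delta)$. H\"older's inequality gives
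\[
\|h\|_{2q}^2\le(2q-1)\|\tau\|_q\le C_q\delta,
\]
which is the first assertion of the theorem.

\subsection{Drift and Quadratic Variation}

\begin{lm}\label{drift}
$\|(L+m)F\|_2\le Cm\delta^{1/2}$.
\end{lm}
\begin{proof}
By \eqref{Fmom} and \eqref{gen}, it suffices to show that $\E\int(\cL g+mg)^2d\nu\le Cm^2\delta$. Let $\cL_0$ be $\cL$ with $\nu$ replaced by $\msc$ and $\gamma$ by $0$. Then $\cL_0K_z=K_z+\omega\partial_zK_z$. For large $z$ we have $K_z=\sum_j\zeta^{j+1}P_j$, and $\omega\zeta'=-\zeta$. It follows that $\cL_0P_j=-jP_j$.

First consider
\[
(\cL-\cL_0)g=2\re\int_\Sigma\phi\,(s-\zeta)K_z^2\,d^2z+\gamma g''.
\]
Uniformly in $y$ we have $\int_\Sigma|\phi||K_z(y)|^2d^2z=O_*(m)$. By Cauchy--Schwarz and \eqref{LLbulk}, the squared $L^2(\nu)$ norm of the first term is at most
\[
O_*(m)\int_\Sigma|\phi|\,|s-\zeta|^2\,\frac{|\im s|}{\eta}\,d^2z=O_*(m^2\eps^2).
\]
Also $\gamma g''=O_*(m\eps)$.

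It remains to treat $r=\cL_0g+mg=(m+1)g-\re\int_\Sigma\phi\,\omega K_z^2\,d^2z$. Lemma~\ref{cheb} gives $\int r^2d\msc\le Cm^2\delta$, and $r^{(j)}=O_*(m^{j+1})$ for $j\le2$. Take a smooth cutoff $\chi_2$ that is supported in $I$ and equals $1$ for $|y|\le2\cos(3\delta/2)$. By \eqref{test},
\[
\E\int\chi_2r^2d\nu\le Cm^2\delta,\qquad \E\int(1-\chi_2)\,d\nu\le C\delta^3.
\]
If $\chi_2(y)<1$, then $g$ vanishes near $y$, and
\[
|r(y)|=2\Big|\int\frac{g(x)\,d\msc(x)}{(x-y)^2}\Big|\le Cm\int_{2\delta}^{\pi}\frac{d\theta}{\theta^2}\le\frac{Cm}\delta.
\]
So this region also contributes $O(m^2\delta)$.
\end{proof}

\begin{lm}\label{qv}
Fix $R$ and let $m\le m'\le\min(Rm,\eps_0n)$. Then
\[
\|\Gamma(\tilde\xi_m,\tilde\xi_{m'})-m\mathbf 1_{m=m'}\|_q\le C_{q,R}\,m\delta^{1/2}.
\]
\end{lm}
\begin{proof}
The last term of \eqref{gam} is $O_*(m\eps)$. Insert \eqref{HS} for $g_m$ and $g_{m'}$ into the first term. Since $\int K_zK_{z'}d\mu=-S[z,z']$, we obtain integrals of $S[z,z']^2$ against the two kernels, with $z,z'$ in the two strips or their complex conjugates.

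Let $\eta_*=\min(|\im z|,|\im z'|)$ and $d=|x-x'|+\eta_*$. Use \eqref{LLS} directly if $|z-z'|\ge\eta_*/2$, and with Cauchy's estimate otherwise. This gives
\[
\|S[z,z']^2-\zeta[z,z']^2\|_q\le C_q\,\eps^{1/2}(m\eta_*)^{-2}d^{-2}.
\]
After integration, $\Gamma(\tilde\xi_m,\tilde\xi_{m'})$ is a deterministic number plus $O_*(m\eps^{1/2})$. By Lemma~\ref{drift} and the fixed time approximation, its mean is
\[
-\E[\tilde\xi_{m'}L\tilde\xi_m]=m\,\E[\xi_{m'}\xi_m]+O(m\delta^{1/2}).\qedhere
\]
\end{proof}

\subsection{Weak Convergence}
We may pass to a subsequence on which every ratio $m_i/m_j$ converges in $[0,\infty]$. Let $M_i$ be the martingale part of $\tilde\xi_{m_i}(t)$, and put $N_i(t)=M_i(t/m_i)$. By It\^o's formula and Lemma~\ref{drift},
\begin{equation}\label{duhamel}
\tilde\xi_{m_i}(t/m_i)=e^{-t}\tilde\xi_{m_i}(0)+\int_0^te^{-(t-u)}dN_i(u)+o(1),
\end{equation}
uniformly on compact intervals in probability. Lemma~\ref{qv} gives $\langle N_i\rangle_t\to2t$, so each $N_i$ converges weakly to $\sqrt2$ times a Brownian motion.

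For $i<j$ we have $\E|\Gamma(\tilde\xi_{m_i},\tilde\xi_{m_j})|=o(m_j)$. This follows from Lemma~\ref{qv} if $m_j/m_i$ is bounded, and from Cauchy--Schwarz otherwise. Hence, for compactly supported step functions $h_i$, the martingale $\sum_i\int_0^\cdot h_i(m_it)\,dM_i(t)$ has total bracket tending to $2\sum_i\int h_i^2$ in $L^1$. By the martingale central limit theorem its terminal value is asymptotically Gaussian and independent of $H(0)$. So the limiting Brownian motions are independent of each other and of the initial values.

The initial values differ by $o(1)$ from the $\xi_{m_i}(0)$, which are independent and asymptotically standard normal. Now \eqref{duhamel} proves the second assertion of the theorem. \qed

\section{Proof of Theorem~\ref{thm:unif}}\label{sec:unif}

\subsection{The Cases $\beta=1,2$}
Fix $\kappa\in(0,1)$ and put $\rho=\kappa n^{-1/2}$ and $\Lambda=\lceil n\rho\rceil$. For large $n$ we have $k\le\Lambda$. In this subsection $C$ does not depend on $\kappa$.

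Call a measure \emph{$(R,i)$-close} if its recurrence coefficients of index at most $i\Lambda$ are within $R\rho$ of those of $J$. All measures below have total mass in $[1/2,2]$ and at least $n/2$ atoms.

\begin{lm}\label{oneatom}
For all $R,i$ there is $R'$, independent of $\kappa$, such that the following holds with overwhelming probability. Take any $(R,i+2)$-close measure. Add a mass $c\le n^{-0.9}$ at a point $x$ with $|x|\le2+\rho$, or delete an atom of such mass and position. Then the new measure is $(R',i)$-close.
\end{lm}
\begin{proof}
Assume $x\ge0$, and use the notation of Lemmas~\ref{atom} and~\ref{window} for the given measure. Its transfer matrices obey Lemma~\ref{window} up to index $(i+2)\Lambda$. We may also assume $|b_l-1|\le\sqrt\rho\le\vt$ in this range. We claim that
\begin{equation}\label{key}
|X_l|_\vt^2\le C\rho\vt Z_l\qquad(l\le i\Lambda).
\end{equation}
Granting this, $u_{l-1},u_l,u_{l+1}$ are $O(\sqrt{\rho Z_l/\vt})$. The differences $u_{l+1}-u_l$ and $b_lu_{l+1}-b_{l-1}u_{l-1}$ are $O(\sqrt{\rho\vt Z_l})$. Since $\rho/\vt\to0$, we also have $Z_{l-1}\asymp Z_l$. The first formula of Lemma~\ref{atom} can be written as
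\[
a_l'-a_l=\pm\frac{u_l(b_lu_{l+1}-b_{l-1}u_{l-1})}{Z_l}-\frac{b_{l-1}u_{l-1}u_l^3}{Z_lZ_{l-1}}.
\]
So both $a_l$ and $b_l$ change by $O(\rho+\rho^2/\vt^2)=O(\rho)$, as required.

To prove \eqref{key}, let $W$ be $\{l-\ell+1,\dots,l\}$ or $\{l+1,\dots,l+\ell\}$, and suppose that $W\subset[1,(i+1)\Lambda]$. Choose a second solution $v$ of the recurrence whose state vector at $l$ has unit $\vt$-norm and is $\vt$-orthogonal to $X_l$. The Wronskian $\mathcal W=b_j(u_jv_{j+1}-u_{j+1}v_j)$ is constant, and $|\mathcal W|=|X_l|_\vt/\vt$. Let $t_j$ be a tent function of height one on $W$ that vanishes at both ends. Then
\[
\mathcal W\sum_jt_j=\sum_{j\in W}u_j\,(t_jb_jv_{j+1}-t_{j-1}b_{j-1}v_{j-1}).
\]
By Lemma~\ref{window}, each bracket is $O(1+1/(\ell\vt))=O(1)$. Cauchy--Schwarz gives
\begin{equation}\label{tent}
|X_l|_\vt^2\le C\vt^2\ell^{-1}\sum_{j\in W}u_j^2\le C\rho\vt\sum_{j\in W}u_j^2.
\end{equation}

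Suppose mass is added. If $l\ge\ell$, then \eqref{tent} with the left window gives \eqref{key}. If $l<\ell$, then $|X_l|_\vt^2\le Cc\le C\rho\vt$ and $Z_l\ge1$.

Suppose an atom is deleted. Then $u$ is a unit eigenvector, so $Z_l=\sum_{j>l}u_j^2$. If $\ell\le\Lambda$, use \eqref{tent} with the right window. If $\ell>\Lambda$, then $\vt\ge\kappa^2$, and $i$ windows cover $[1,i\Lambda]$. Hence $|X_j|_\vt^2\le Cc\le C\rho\vt$ for all $j\le i\Lambda$, and $Z_l\ge1-C\Lambda c\kappa^{-4}\ge1/2$.
\end{proof}

Call an index $j$ \emph{singular} if $w_j\le n^{-10}$, or if $\lambda_j$ is within $n^{-10}$ of another eigenvalue. Otherwise call it \emph{regular}.

\begin{lm}\label{singular}
There is an absolute constant $D$ such that, with probability at least $1-n^{-102}$, at most $3D$ indices are singular.
\end{lm}
\begin{proof}
Write $w_j=y_j/\sum_iy_i$ as before. With overwhelming probability $\sum_iy_i\le3n$. On this event, $D$ small weights occur with probability at most $n^D(Cn^{-9/2})^D$.

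For the gaps, label the eigenvalues in a uniformly random order. Given the others, one eigenvalue has density proportional to $|h|^\beta$, where $h$ is a polynomial of degree $n-1$ times $e^{-nx^2/4}$. Thus $h$ is a combination of $n$ orthonormal Hermite functions, each bounded by $Cn^{1/4}$. Therefore
\[
\sup|h|^2\le Cn^{3/2}\int h^2\le Cn^{3/2}\sup|h|^{2-\beta}\int|h|^\beta,
\]
and the conditional density is at most $Cn^{3/2}$. By successive conditioning, the joint density of $D$ eigenvalues given the rest is at most $(Cn^{3/2})^D$.

If $2D$ eigenvalues have a close neighbor, take alternate members of each cluster. This yields $D$ eigenvalues, each with a close neighbor outside the chosen set. The probability of this is at most $n^D(Cn\cdot n^{-10}\cdot n^{3/2})^D$. So $D=50$ suffices.
\end{proof}

Suppose that $H$ satisfies the conclusions of both lemmas, where Lemma~\ref{oneatom} is needed for boundedly many pairs $(R,i)$. Suppose also that $\|H\|\le2+\rho/2$ and $\max_jw_j\le n^{-0.95}$. All this has probability at least $1-n^{-101}$. We claim that then
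\begin{equation}\label{robust}
|\xi_m(H')-\xi_m(H)|\le C\kappa\qquad\text{whenever }\|H'-H\|\le n^{-40}.
\end{equation}
Each eigenvalue moves by at most $n^{-40}$. Each regular eigenvector moves by $O(n^{-30})$ up to a phase, so each regular weight changes by a factor $1+O(n^{-25})$. In particular the singular indices carry total mass at most $n^{-0.9}$ for $H'$.

We pass from the spectral measure of $H$ to that of $H'$ in three stages. First, delete the singular atoms one at a time. Second, replace the regular atoms by those of $H'$. This multiplies every term of \eqref{heine} by $1+O(n^{-20})$, so it changes the recurrence coefficients by $O(n^{-18})$. Third, add the remaining atoms of $H'$ one at a time.

The initial measure is $(0,12D+1)$-close, and Lemma~\ref{oneatom} is used at most $6D$ times. So the final measure is $(C,1)$-close. Since $\rho/\sigma\le C\kappa$, this proves \eqref{robust}.

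Finally, take a grid of spacing $n^{-100}$ in $[0,T]$. With probability tending to one, $H(t)$ stays within $n^{-40}$ of its value at the preceding grid point, and \eqref{robust} holds at every grid point. Since $\eps\le n^{-1/2}$, Theorem~\ref{thm:approx} with $q$ large shows that $|\xi_m-\tilde\xi_m|\le\kappa$ at every grid point, again with probability tending to one. By \eqref{gam}, $\tilde\xi_m$ is $n^3$-Lipschitz. Hence $\sup_{t\le T}|\xi_m(t)-\tilde\xi_m(t)|\le C\kappa$ with probability tending to one. As $\kappa$ is arbitrary, the theorem follows for $\beta=1,2$.

\subsection{The Case $\beta=4$}
Now $\E(nw_j)^{-7/4}\le C$, and this gives the following bound.

\begin{lm}\label{V}
For $m\le n/2$, the variable $V=\int f^2d\mu$ satisfies $\|V\|_{3/2}\le C$.
\end{lm}
\begin{proof}
Let $u$ be the unit eigenvector of $J$ for $\lambda_j$, and put $t_j=u_k^2+u_{k+1}^2$. We have $V=\sum_j(w_jf(\lambda_j))^2/w_j$. By \eqref{f} and the eigenvalue equation,
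\begin{equation}\label{wf}
w_jf(\lambda_j)=u_k\big(2b_ku_{k+1}-(\lambda_j-a_k)u_k\big)\quad\text{or}\quad(b_k^2/\bar b_k)(u_{k+1}^2-u_k^2).
\end{equation}
Thus $\|V\|_{7/4}\le n^C$, and we may restrict to an event of overwhelming probability. In particular we assume $|a_k|+|b_k-\bar b_k|\le n^{-0.4}$. By symmetry we consider only $\lambda_j\ge0$. Put $\vt_0=n^{-1/3+1/100}$.

\emph{Eigenvalues above $2\bar b_k+\vt_0^2$.} Let $k_1=k-\lfloor n\vt_0^2/10\rfloor$. If $k_1\le0$, rigidity shows that there are no such eigenvalues. Otherwise, rigidity gives $\|J_{>k_1}\|\le2\bar b_k+\vt_0^2/2$. The part of $u$ beyond $k_1$ equals $b_{k_1}u_{k_1}(\lambda_j-J_{>k_1})^{-1}e_{k_1+1}$. Expanding this resolvent in Chebyshev polynomials shows that $t_j\le n^C\exp(-cn\vt_0^3)$. So these eigenvalues are negligible.

\emph{The remaining eigenvalues.} Divide their range into zones. Zone $0$ is $|x-2\bar b_k|\le\vt_0^2$, and has parameter $\vt=\vt_0$. For $i\ge1$, zone $i$ has parameter $\vt=2^i\vt_0$ and consists of the $x\ge0$ with $\vt^2/4<2\bar b_k-x\le\vt^2$.

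In zone $0$ we use the single height $\eta=\vt^2$. In the other zones we use dyadic heights $\eta$, from $c\vt^2$ down to $1/(n\vt)$. At each height, tile the zone by $O(\vt^2/\eta)$ intervals of length at most $\eta$. For a tile with midpoint $x$, put $z=x+i\eta$ and $\zeta_k=\zeta(z/\bar b_k)$. Then $|\im\zeta_k|\asymp\vt$ and $|\zeta_k-1|\le C\vt$. Call the tile \emph{good} if $|b_kS_k(z)-\zeta_k|\le|\im\zeta_k|/2$. By \eqref{LLS} for $J_{>k}$, a tile is bad with probability at most $C_q(n\eta\vt)^{-q}$. We may therefore assume that all tiles at the top height are good.

Put $\mathcal K_j=n\eta\vt$, where $\eta$ is the least height at which $\lambda_j$ lies in a good tile. For the corresponding $z$, the eigenvalue equation gives
\[
u_{k+1}-b_kS_k(z)u_k=(z-\lambda_j)\,e_{k+1}^T(z-J_{>k})^{-1}u_{>k}.
\]
The squared modulus of the right side is at most $C\eta|\im S_k(z)|\le C\mathcal K_j/n$. Taking imaginary and real parts, we get $\vt^2u_k^2+(u_{k+1}-u_k)^2\le C\mathcal K_j/n$. With \eqref{wf}, this gives
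\begin{equation}\label{deloc}
t_j\le\frac{C\mathcal K_j}{n\vt^2},\qquad (w_jf(\lambda_j))^2\le\frac{C\mathcal K_jt_j}{n}.
\end{equation}
Let $G=(z-J)^{-1}$ at the top height. Schur's formula gives $|G_{kk}|\le(b_k^2|\im S_k|)^{-1}\le C/\vt$ and $G_{k+1,k+1}=S_k+b_k^2S_k^2G_{kk}$. Hence the sum of $t_j$ over the zone is at most $C\vt$.

Let $V_\vt$ be the contribution of the zone to $V$. By \eqref{deloc} and the inequalities of H\"older and Young,
\[
V_\vt^{3/2}\le C\Big(\sum_jt_j\Big)^{1/2}\sum_jt_j\Big(\frac{\mathcal K_j}{nw_j}\Big)^{3/2}
\le\frac{C\vt^{1/2}}{n\vt^2}\sum_j\frac{\mathcal K_j^{5/2}}{(nw_j)^{3/2}}
\le\frac{C\vt^{1/2}}{n\vt^2}\sum_j\big(\mathcal K_j^{18}+(nw_j)^{-7/4}\big).
\]
By \eqref{LL}, the number of eigenvalues in a tile has $L^2$ norm at most $Cn\eta$. Outside zone $0$, if $\mathcal K_j=\mathcal K>2$, then $\lambda_j$ lies in a bad tile at the next lower height. By Cauchy--Schwarz, the expected number of such $j$ is at most $C_qn\vt^2\mathcal K^{-q}$. Since $w$ is independent of $\lambda$, we conclude that $\E V_\vt^{3/2}\le C\vt^{1/2}$.

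In zone $0$ we have $\mathcal K_j=n^{3/100}$, and the middle bound gives $\E V_{\vt_0}^{3/2}\le C\vt_0^{1/2}n^{3/40}\le C$. Summing the $L^{3/2}$ norms over the zones proves the lemma.
\end{proof}

By invariance we may compute $\Gamma(\xi_m)$ at $H=J$. The gradient there is real, since conjugation by a unit quaternion fixes both $J$ and $\xi_m$. The tridiagonal directions contribute $1$ or $2b_k^2/\bar b_k^2$, according to the parity of $m$.

The other real directions are $e_lv^T+ve_l^T$, where $v$ is a unit vector orthogonal to $e_1,\dots,e_{l+1}$. To first order, such a direction only rotates the starting vector of $J_{>l}$, with velocity $v/b_l$. So the derivative of $\sigma\xi_m$ is zero if $l\ge k$. For $l<k$ it is $2b_l^{-1}v^Tf_l(J_{>l})e_{l+1}$, where $f_l$ is \eqref{f} formed from the polynomials of $J_{>l}$. Summing over an orthonormal basis gives
\[
\Gamma(\xi_m)\le1+\frac{2b_k^2}{\bar b_k^2}+\sum_{l=1}^{k-1}\frac{2\bar b_l^2}{b_l^2}\,V_l,
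\]
where $V_l$ is distributed as $V$ for size $n-l$ and index $m-2l$. By Lemma~\ref{V}, $\|\Gamma(\xi_m)\|_{5/4}\le Cm$.

By Lemma~\ref{qv}, $h=\xi_m-\tilde\xi_m$ also satisfies $\|\Gamma(h)\|_{5/4}\le Cm$, and in particular $h\in W^{1,2}$. Fix $\kappa>0$ and apply \eqref{cap} with $U=\{|h|>2\kappa\}$ and $u=(|h|-\kappa)_+/\kappa$. This gives
\[
e^{-T}\,\pr(\tau_U\le T/m)\le\kappa^{-2}\big(\E h^2+C\,\pr(|h|>\kappa)^{1/5}\big).
\]
The right side tends to zero by Theorem~\ref{thm:approx}. \qed

\section{Proof of Theorem~\ref{thm:spike}}\label{sec:spike}

Put $\rho=k/n\ge n^{-3/5}$ and $N=n\rho^{3/2}\ge n^{1/10}$. Let $z_0=2\bar b_k+i\eta_1\rho/2$. For a small constant $c_1$, let $\Omega$ be the event that:
\begin{itemize}
\item $\|J\|\le2+\rho/4$, and $\lambda_j\ge2-\rho/4$ for all $j\le c_1N+1$;
\item $\|J_{>k}\|\le2-3\rho/4$, $|\im S_k(z_0)|\le C\sqrt\rho$, and $1/2\le b_k\le2$;
\item the conclusion of Lemma~\ref{window} holds with $R=1$.
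\end{itemize}
By rigidity, \eqref{LLS} and Lemma~\ref{window}, $\Omega$ has overwhelming probability.

\subsection{The Effect of One Small Weight}

\begin{lm}\label{soliton}
On $\Omega$, let $j\le c_1N$ and suppose that $w_j\ge n^{-23}$. Then multiplying $w_j$ by a suitable factor in $[e^{-CN},1]$ changes $\xi_m$ by at least $cm/\sqrt n$.
\end{lm}
\begin{proof}
Let $u$ be the unit eigenvector for $x=\lambda_j$, and put $Q_l=\sum_{i>l}u_i^2$. The part of $u$ beyond $k$ equals $b_ku_k(x-J_{>k})^{-1}e_{k+1}$. The matrix $x-J_{>k}$ is positive and bounded, so $|u_{k+1}|\ge c|u_k|$. Hence $Q_{k-1}\le CQ_k$. On the spectrum of $J_{>k}$ we have $|z_0-y|\le C(x-y)$, so
\begin{equation}\label{Qup}
Q_k\le Cu_k^2\,|\im S_k(z_0)|/\rho\le Cu_k^2\rho^{-1/2}.
\end{equation}
The interval $[1,k]$ is covered by at most $N+1$ windows of length $\ell\ge\rho^{-1/2}$. Lemma~\ref{window} therefore gives $Q_k\ge u_{k+1}^2\ge c|X_k|_\vt^2\ge e^{-CN}$.

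Multiply $w_j$ by $\tau/(1+\tau)$. In Lemma~\ref{atom} this corresponds to $Z_l=(\tau+Q_l)/(1+\tau)$. Let $d(\tau)$ be $a_k'-a_k$ for odd $m$, and $b_k'^2/b_k^2-1$ for even $m$. In the two cases respectively,
\[
(\tau+Q_{k-1})\,d(\tau)=A-\frac{b_ku_k^3u_{k+1}}{\tau+Q_k},\qquad
(\tau+Q_k)\,d(\tau)=A'-\frac{u_k^2u_{k+1}^2}{\tau+Q_k},
\]
where $A,A'$ do not depend on $\tau$. Subtract the values at $\tau=Q_k$ and $\tau=2Q_k$. For one of these two values we get $|d(\tau)|\ge cu_k^4/Q_k^2$, which is at least $c\rho$ by \eqref{Qup}. Finally, $\rho/\sigma\asymp m/\sqrt n$.
\end{proof}

\subsection{The Hitting Probability}
For odd $j\le c_1N$, write $w_j=r\sin^2\alpha_j$ and $w_{j+1}=r\cos^2\alpha_j$. The \emph{$j$th fiber} through $(\lambda,w)$ is obtained by varying $\alpha_j$, with $\lambda$, $r$ and the other weights fixed. The angle is independent of the fiber, and its law $\pi_\beta$ on $(0,\pi/2)$ has density proportional to $(\sin\alpha\cos\alpha)^{\beta-1}$.

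Moving along the fiber rotates two eigenvectors of $H$. The corresponding tangent vectors have squared length $2(\lambda_j-\lambda_{j+1})^2$, and they are orthogonal for different $j$. So a function $u$ of $(\lambda,w)$ satisfies
\begin{equation}\label{fiber}
\Gamma(u)\ge\sum_j\Gamma_j(u),\qquad \Gamma_j(u)=\frac{\sigma^2(\partial_{\alpha_j}u)^2}{2(\lambda_j-\lambda_{j+1})^2}.
\end{equation}

Call the $j$th fiber \emph{good} if $\lambda_j-\lambda_{j+1}\le C\rho/N$, $r\ge n^{-2}$, and the fiber contains a point of $\Omega$ with $\alpha_j\in[n^{-10},2n^{-10}]$. On $\Omega$ these gaps sum to at most $\rho/2$, so the first condition holds for half of the indices. The second fails with probability $o(1)$. The third fails with probability at most $Cn^{20}\,\pr(\Omega^c)=o(1)$. So the expected number of good fibers is at least $cN$.

On a good fiber, start from the given point of $\Omega$ and decrease $\alpha_j$ until $w_j$ has been multiplied by the factor from Lemma~\ref{soliton}. Meanwhile $w_{j+1}$ changes by a factor $1+O(n^{-20})$, which has a negligible effect on $\xi_m$ by Heine's formula. Also $F_g$ changes by $O(n^{-18})$. So for a small constant $c_2$, one of the two endpoints lies in the open set
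\[
U=\{|\xi_m-F_g|>c_2m/\sqrt n\}.
\]
Its angle $\alpha_*$ lies in $[e^{-CN},2n^{-10}]$.

Let $u$ be the minimizer in \eqref{cap}. It is invariant under unitary conjugations fixing $e_1$, so it is a function of $(\lambda,w)$. On almost every fiber it is locally absolutely continuous and equals $1$ on $U$. Since $\beta\le2$, we have $\int_{\alpha_*}^{\pi/4}\alpha^{1-\beta}d\alpha\le CN$. Compare $u(\alpha_*)=1$ with the values of $u$ on $[\pi/8,\pi/4]$. By Cauchy--Schwarz, on almost every good fiber,
\[
1\le C\int u^2d\pi_\beta+CN\int(\partial_{\alpha_j}u)^2d\pi_\beta\le C\int u^2d\pi_\beta+\frac{CN}m\int\Gamma_j(u)\,d\pi_\beta .
\]
The last step uses $\sigma^2N^2/\rho^2\asymp m$. Take expectations, sum over $j$, and use \eqref{fiber}. This gives
\[
cN\le CN\big(\E u^2+m^{-1}\E\Gamma(u)\big)=CN\,\E e^{-m\tau_U}.
\]
Since $\E e^{-m\tau_U}\le\pr(\tau_U<T/m)+e^{-T}$, the theorem follows for a large constant $T$. \qed

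\section{Proof of Theorem~\ref{thm:linear}}\label{sec:linear}

Suppose that the covariance converges to $e^{-\kappa t}$. Then the spectral measure of $\xi_m$ for the operator $-L/m$ converges weakly to $\delta_\kappa$. So we can write $\xi_m=\xi'+\xi''$ with $\|(L+\kappa m)\xi'\|_2=o(m)$ and $\|\xi''\|_2=o(1)$. It follows that
\begin{equation}\label{contra}
\E[\xi_m(L+\kappa m)^2A]=o(m^2)\quad\text{whenever}\quad\|(L+\kappa m)^iA\|_2=O(m^i)\ \text{ for }i=1,2.
\end{equation}
We construct a function $A$ that violates \eqref{contra}. Throughout, $\eps$ is small and $n$ is so large that $1/m\le\eps^{10}$.

\subsection{The Test Function}
Take $\delta=\delta_0$ in Lemma~\ref{bulk}. We work on the segment $z=x+i\delta_0^2/(10m)$, $|x|\le1$, and primes now denote derivatives in $z$. Fix a nonzero smooth $\chi_1\ge0$ supported in $(-1,1)$, and put
\[
Y=F_{K_z},\qquad e=s-\zeta,\qquad \cD=\omega\partial_z,\qquad A=\int\chi_1(x)\,e^{i\Psi}\,Y\,dx .
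\]
(The letter $e$ with an exponent involving $\Psi$ denotes the exponential.) The operators $L$ and $\cD$ commute. Write $L+\kappa m=(L-\cD)+(\cD+\kappa m)$. Integration by parts in $x$ replaces each factor $\cD+\kappa m$ by the multiplier $\varpi=\kappa m-i\omega\Psi'$, up to deterministic terms smaller by a factor $m$. On our segment $|\Psi'|\asymp m$ and $|e^{i\Psi}|\asymp1$, and both $\varpi$ and $\Psi'$ are real up to $O(1)$.

The identity $L[K_z(H)]=(\cL K_z)(H)$ gives
\begin{align*}
(L-\cD)Y&=-2eY'+\gamma Y''+Y,\\
(L-\cD)e&=-2ee'+\gamma e''+(1-2\zeta')e+\gamma\zeta''.
\end{align*}
Since $\nabla s=n^{-1}(z-H)^{-2}$, we also have $\Gamma(e,Y')=-\frac{\sigma^2}{12n}Y''''$. The product rule for $L$ now gives
\begin{equation}\label{second}
(L-\cD)^2Y=\Big(\gamma^2+\frac2{3\beta n^2}\Big)Y''''+4(e^2)'Y'+4e^2Y''-4\gamma(e''Y'+e'Y''+eY''')+\mathcal R .
\end{equation}
Here $\mathcal R$ is a sum of terms $BY^{(j)}$ with $j\le2$, where $B$ depends only on $\lambda$ and $z$, and $\|B\|_q=O(m^{1-j})$. By \eqref{LL} and Cauchy's estimate, $\|e^{(j)}\|_q\le C_qm^j\eps$.

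For any $B$ depending only on $\lambda$ and $z$, \eqref{Fmom} and Cauchy--Schwarz give, as in Lemma~\ref{drift},
\[
\Big\|\int_{-1}^1BY^{(j)}dx\Big\|_2\le Cm^{\max(j,1/2)}\sup_x\|B\|_4 .
\]
This bounds every term of $(L+\kappa m)^iA$ by $O(m^i)$, except $\int\chi_1\varpi^ie^{i\Psi}Y\,dx$. For that term, write $e^{i\Psi}=(e^{i\Psi})'/(i\Psi')$ and integrate by parts once before applying the bound. Thus $A$ satisfies the hypothesis of \eqref{contra}.

\subsection{Evaluation}
By \eqref{ibp}, $\E[\xi_mBY^{(j)}]=\E[B\hat f^{(j)}]$ for every such $B$. Lemma~\ref{bulk} and Cauchy's estimate therefore give
\begin{equation}\label{eval}
\E[\xi_mBY^{(j)}]=(-i\Psi')^je^{-i\Psi}\,\E B+O\big(m^j\eps^{1/2}\|B\|_2\big).
\end{equation}
To bound the means we use the first two loop equations. Let $\Theta=\int\log(z-y)\,d\nu(y)$. Then
\[
L\Theta=\omega e-e^2+\gamma s',\qquad \Gamma(e,\Theta)=-\frac{\sigma^2}{2n}s''.
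\]
The identities $\E L\Theta=0$ and $\E[eL\Theta]=-\E\Gamma(e,\Theta)$ yield $\E e=O(\eps^2)$ and $\E[e^2]=O(\eps^3)$. These bounds hold within distance $c/m$ of our segment, so each derivative costs a factor $O(m)$. Since $\gamma=O(\eps/m)$, \eqref{second} and \eqref{eval} give
\begin{align*}
e^{i\Psi}\,\E[\xi_mY]&=1+O(\eps^{1/2}),\\
e^{i\Psi}\,\E[\xi_m(L-\cD)Y]&=-\gamma\Psi'^2+O(m\eps^{3/2}),\\
e^{i\Psi}\,\E[\xi_m(L-\cD)^2Y]&=\Big(\gamma^2+\frac2{3\beta n^2}\Big)\Psi'^4+O(m^2\eps^{5/2}).
\end{align*}
The implied constants depend on neither $\eps$ nor $\kappa$. Combining the three lines,
\[
\E[\xi_m(L+\kappa m)^2A]=\int\chi_1\Big((\varpi-\gamma\Psi'^2)^2+\frac{2\Psi'^4}{3\beta n^2}+O(\eps^{1/2})\big(|\varpi|^2+m^2\eps^2\big)\Big)dx+o(m^2).
\]
We may replace $\varpi$ and $\Psi'$ by their real parts at a cost $o(m^2)$. Then $\Psi'^4/n^2\asymp m^2\eps^2$ and $\varpi^2\le2(\varpi-\gamma\Psi'^2)^2+Cm^2\eps^2$. If $\eps_1$ is small enough, the real part of the integral is therefore at least $cm^2\eps^2$. Since $\eps$ has a positive limit, this contradicts \eqref{contra}. \qed

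\appendix
\section{Proofs of Lemmas~\ref{window} and~\ref{bulk}}

Let $\bar A_l$ be $A_l$ with $(a_l,b_l)$ replaced by $(0,\bar b_l)$. For bounded $z$ and $l\le2n/3$,
\[
\|A_l-\bar A_l\|_q\le C_qn^{-1/2},\qquad |\E A_l-\bar A_l|\le C/n.
\]
Put $\Pi_l=\bar A_l\cdots\bar A_1$ and $E_l=\Pi_l^{-1}(A_l-\bar A_l)\Pi_{l-1}$. Then $A_l\cdots A_1=\Pi_l(I+E_l)\cdots(I+E_1)$. The same factorization holds for products starting at any index. We combine it with the following standard estimate.

\begin{lm}\label{prod}
Let $E_1,\dots,E_\ell$ be independent $2\times2$ matrices with $\|E_l\|_q\le C_q\alpha$ and $|\E E_l|\le C\alpha^2$, where $\ell\alpha^2\le1$. Then $R_l=(I+E_l)\cdots(I+E_1)$ satisfies $\|R_l-I\|_q\le C_q'\alpha\sqrt l$.
\end{lm}
\begin{proof}
Take $q\ge2$, and split $R_l-I=\sum_{i\le l}E_iR_{i-1}$ into a martingale and a drift. The inequalities of Burkholder and Minkowski give $\|R_l-I\|_q^2\le C_q\alpha^2\sum_{i<l}\|R_i\|_q^2$. Gronwall's lemma finishes the proof.
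\end{proof}

\begin{proof}[Proof of Lemma~\ref{window}]
A matrix of ordinary norm $t$ has $\vt$-operator norm $O(t/\vt)$. Altering each factor by $O(\rho)$ is thus a perturbation of size $O(1/\ell)$. By Gronwall's lemma it preserves the boundedness of products of at most $\ell$ factors. This gives the last assertion of the lemma. It also lets us restrict $x$ to a grid of spacing $\rho$ in $[0,2-\rho]$, since $\vt$ changes by a bounded factor when $x$ moves by $O(\rho)$.

For such $x$, the matrix $\left(\begin{smallmatrix}x&-1\\1&0\end{smallmatrix}\right)$ preserves the form $v_1^2-xv_1v_2+v_2^2\asymp|v|_\vt^2$. The $\bar A_l$ differ from it by $O(R\rho)$, so their products over a window are bounded. Apply Lemma~\ref{prod} in the $\vt$-norm with $\alpha=C/(\vt\sqrt n)$. Here $\ell\alpha^2\le C/(n\rho^{3/2})\le Cn^{-1/10}$. Markov's inequality and a union bound complete the proof.
\end{proof}

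\begin{proof}[Proof of Lemma~\ref{bulk}]
The matrix $\bar A_l$ has eigenvalues $e^{\pm i\theta_l}$ and eigenvectors $(e^{\pm i\theta_l},\bar b_l)^T$. On $\Sigma$ we have $|\sin\theta_l|\ge c\delta$ and $|\im\theta_l|\le C/m$ for $l\le k$. The eigenvectors change by $O_*(1/n)$ at each step. Hence $\Pi_l^{\pm1}=O_*(1)$, and
\[
\Pi_l\,(e^{\pm i\theta},1)^T=e^{\pm i(\theta_1+\dots+\theta_l)}(e^{\pm i\theta},1)^T+O_*(\eps).
\]
Lemma~\ref{prod} with $\alpha=\delta^{-C}n^{-1/2}$ gives $A_l\cdots A_1=\Pi_l+O_*(\eps^{1/2})$.

Let $G=(z-J)^{-1}$ and $\psi_l=G_{1l}$. The solutions $p_{l-1}(z)$ and $\psi_l$ have initial vectors $(1,0)^T$ and $(S,1)^T$. Since $\zeta=e^{-i\theta}$, \eqref{LLbulk} gives, with $\Phi_l=\theta+\theta_1+\dots+\theta_l$,
\[
p_l(z)=\frac{\sin\Phi_l}{\sin\theta}+O_*(\eps^{1/2}),\qquad
\psi_{l+1}=e^{-i\Phi_l}+O_*\big(\eps^{1/2}(m\eta)^{-1}\big).
\]
For $i\le j$ we have $\int p_{i-1}p_{j-1}K_z\,d\mu=G_{ij}=p_{i-1}(z)\psi_j$. Therefore
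\begin{align*}
m=2k-1:&\qquad \hat f=b_kp_{k-1}\psi_{k+1}-b_{k-1}p_{k-2}\psi_k,& \sigma^{-1}\partial_mS&=\psi_k^2,\\
m=2k:&\qquad \hat f=(b_k^2/\bar b_k)(p_k\psi_{k+1}-p_{k-1}\psi_k),& \sigma^{-1}\partial_mS&=(b_k/\bar b_k)\psi_k\psi_{k+1}.
\end{align*}
Substitute the asymptotics, using $b_l=1+O_*(\eps^{1/2})$ and $\Phi_{k-1\pm1}=\Phi_{k-1}\pm\theta+O_*(\eps)$, where $\Phi_{-1}=0$. Both leading terms are $e^{-2i\Phi_{k-1}}$ in the first line, and $e^{-i(2\Phi_{k-1}+\theta)}$ in the second. In each case this is $e^{-i\Psi}$.
\end{proof}

\end{document}
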